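\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\G{\Gamma}
\def\Z{\mathbb{Z}}
\def\AF{\mathcal{AF}}
\def\OF{\mathcal{OF}}
\def\Aut{{\rm{Aut}}}
\def\Out{{\rm{Out}}}
\def\Hom{{\rm{Hom}}}
\def\GL{{\rm{GL}}}
\def\PGL{{\rm{PGL}}}
\def\<{\langle}
\def\>{\rangle}

\title[Points, lines and free factors]{Points, lines and the rigidity of the free factor complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorems of Bestvina and Bridson that, for $n\ge3$, the complex of free factors of $F_n$ has automorphism group $\Aut(F_n)$ and the complex of their conjugacy classes has automorphism group $\Out(F_n)$. The proof rests on the incidence geometry of the factors of ranks one and two.
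\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to prove the Fundamental Theorem of Projective Geometry for free groups by an argument about points and lines. Let $F=F_n$ be free of rank $n$. Its non-trivial proper free factors are ordered by inclusion, and the order complex $\AF_n$ is the free factor complex of Hatcher and Vogtmann \cite{HV}. The conjugacy classes of these factors form a second poset, with order complex $\OF_n$. Bestvina and Bridson \cite{BB} determined the simplicial automorphisms of both.

\begin{theorem}\label{thm1}
If $n\ge 3$, the action of $\Aut(F_n)$ on $\AF_n$ gives an isomorphism $\Aut(F_n)\cong\Aut(\AF_n)$.
\end{theorem}

\begin{theorem}\label{thm2}
If $n\ge 3$, the action of $\Out(F_n)$ on $\OF_n$ gives an isomorphism $\Out(F_n)\cong\Aut(\OF_n)$.
\end{theorem}

The original proofs show that an automorphism permutes the standard apartments, which are the subcomplexes determined by bases of $F$. Their main tool is the Antipode Lemma, whose proof uses subfactor projections \cite{BF2} and the dynamics of fully irreducible automorphisms on $\OF_n$ \cite{BF1}. In $\OF_n$, further work is needed to exclude fake apartments. Bridson and Wade \cite{BW} later proved a graded Antipode Lemma for $\AF_n$ using Whitehead graphs; their rigidity results then appeal to Theorem \ref{thm1}.

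We shall not need to recognise apartments or antipodes. Given an automorphism $\Phi$ of either complex, we construct an \emph{endomorphism} of $F$ that agrees with $\Phi$ on the vertices of rank one. It is onto because $\Phi$ is. The only background required is covering space theory for graphs and classical theorems of Nielsen, Kurosh and M.~Hall.

Call the vertices of rank one \emph{points} and those of rank two \emph{lines}. The first stage of the proof (Section \ref{s:rank}) shows that $\Phi$ preserves rank. The second is to recognise when two points form a basis of a line. In $\AF_n$ we do this by counting homomorphisms to finite groups (Proposition \ref{p:pairs}). In $\OF_n$ the criterion is simply that the two points lie on a second line (Lemma \ref{l:farey}). In the last stage we choose images for the elements of a basis and check that the resulting endomorphism survives Nielsen moves. For $\AF_n$ this is a matter of signs. For $\OF_n$ one must also choose conjugates, which Lemma \ref{l:meet} makes possible. Proposition \ref{p:pairs} and Lemma \ref{l:meet} use the same device: a long power of a basis element crosses an edge that a given short loop misses.

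Several ideas are taken from \cite{BB}: the use of ``sticks'' and their collinear triples to settle signs, propagation by Nielsen moves, the line used at the end of Section \ref{s:rank}, and the special role of the involution that inverts a basis. Lemma \ref{l:rose} is close to observations in \cite[\S2.2]{BB}. The statement of Proposition \ref{p:pairs} also follows from the graded Antipode Lemma of \cite{BW}, but the proof here is different. It belongs to the circle of ideas in which primitivity is detected in finite groups, as in the work of Puder and Parzanchevski \cite{PP}, of which we need only an elementary case. No result of these papers is assumed.

\section{Background and Preliminaries}

Throughout, $n\ge3$. A \emph{factor} is a non-trivial free factor of $F$, possibly $F$ itself. A \emph{partial basis} is a tuple that extends to a basis of $F$.

\subsection{Classical facts}

We use the following freely; see \cite{LS, St}.

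\begin{itemize}
\item If $A$ is a factor and $H\le F$, then $A\cap H$ is a free factor of $H$ (Kurosh). In particular, a factor properly contained in a finitely generated subgroup has smaller rank than that subgroup.
\item Factors are malnormal. Hence they are closed under taking roots, conjugate factors that meet non-trivially are equal, and a primitive element generates its own centraliser.
\item If $k$ elements generate a free group of rank $k$, they form a basis of it.
\item Any two ordered bases $(b_1,b_2,\dots)$ of a free group of finite rank are related by a sequence of \emph{Nielsen moves}: swapping two adjacent entries, inverting an entry, and replacing $b_1$ by $b_1b_2$. The map $\Out(F_2)\to\GL(2,\Z)$ is an isomorphism (Nielsen).
\item A finitely generated proper subgroup of a free group lies in a proper subgroup of finite index (M.~Hall \cite{Hall}).
\end{itemize}

\subsection{Covering graphs}

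Once a basis of $F$ has been chosen, $|w|$ denotes word length and $\G(H)$ denotes the based covering of the rose that corresponds to $H\le F$. Its edges are oriented and labelled by basis elements. A word labels a closed path at the basepoint exactly when it lies in $H$, and at some vertex exactly when it is conjugate into $H$.

Suppose that $H$ is a factor and $b$ is a basis element. If a path labelled $b^N$ repeats a vertex, then it returns to its initial vertex. Since $H$ is closed under roots, we see that
\begin{equation}\label{e:embedded}
\text{\emph{if $b$ is not conjugate into $H$, every path labelled $b^N$ is embedded.}}
\end{equation}
For the path starting at the basepoint, it is enough that $b\notin H$.

\begin{lemma}\label{l:rose}
Let $(b_1,\dots,b_k)$ be a partial basis. If $H\le F$ has rank at most $k$ and contains a conjugate of each $b_i$ and of each $b_1b_j$ with $j>1$, then $H$ is conjugate to $\<b_1,\dots,b_k\>$.
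\end{lemma}

\begin{proof}
Use a basis containing the $b_i$. Then $\G(H)$ has a one-edge loop labelled $b_i$ for each $i$, so it is a tree with these $k$ loops attached. In such a graph a closed path labelled $b_1b_j$ must consist of two loops. So all $k$ loops are at the same vertex.
\end{proof}

\begin{lemma}\label{l:edge}
Let $L$ be a factor of rank two, $e$ an edge of $\G(L)$, and $P,Q$ closed paths. Suppose that $P$ crosses $e$ exactly once, that $Q$ misses $e$, and that the label of $Q$ is primitive. Then $\G(L)\smallsetminus e$ is connected and $Q$ generates its fundamental group. If $P$ and $Q$ start at the basepoint, their labels form a basis of $L$.
\end{lemma}

\begin{proof}
The path $P$ shows that $e$ does not separate, and $\pi_1\G(L)=\pi_1(\G(L)\smallsetminus e)*\<P\>$. The first factor is therefore cyclic, and $Q$ is neither trivial nor a proper power.
\end{proof}

\section{Automorphisms preserve rank}\label{s:rank}

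\begin{proposition}\label{p:rank}
Every automorphism $\Phi$ of $\AF_n$ or $\OF_n$ preserves the rank of each vertex, and hence the partial order.
\end{proposition}

\begin{proof}
We begin with a standard argument from the theory of buildings. In either complex, a maximal simplex, or \emph{chamber}, is given by the flag
$$\<b_1\><\<b_1,b_2\><\dots<\<b_1,\dots,b_{n-1}\>$$
of an ordered basis. On each chamber $\Phi$ induces a permutation of the ranks $1,\dots,n-1$, and chambers that differ in one vertex give the same permutation. A Nielsen move changes at most one vertex of the flag, so this permutation $\sigma$ is the same for all chambers.

Call ranks $i<j$ \emph{independent} if, in every chamber, each possible replacement for the vertex of rank $i$ is adjacent to each possible replacement for the vertex of rank $j$. This holds if $j>i+1$, because the vertex of rank $i+1$ lies between the two. It fails if $j=i+1$, because homology shows that $\<b_1,\dots,b_{i-1},b_{i+1}\>$ is not conjugate into $\<b_1,\dots,b_i,b_{i+2}\>$. As $\sigma$ preserves independence, it is either the identity or $i\mapsto n-i$.

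Suppose it is the latter, so that $\Phi$ reverses the order. Write $F=U*\<t\>$. The point given by $t$ is not on $U$, and each vertex $W$ of rank $n-2$ below $U$ has a common upper bound with it, namely $W*\<t\>$. Applying $\Phi$, we get a vertex of rank $n-1$, represented by $V$ say, and a point not on it, represented by $\<u\>$, such that \emph{every line through $\<u\>$ contains a point of $V$}.

Take a basis $(u,a_2,\dots,a_n)$. The elements $a_2,\dots,a_n,a_2u$ span $H_1(F)$, so one of them, $b$, is not conjugate into $V$. Work in a basis $(u,b,d,\dots)$. The reduced loops at the basepoint of $\G(V)$ and the cyclically reduced loops all lie in one finite subgraph. By \eqref{e:embedded}, for large $N$ none of their labels contains $b^{\pm N}$.

Now consider the line $L=\<u,b^Nd\>$. There is no cancellation when a reduced (or cyclically reduced) word in $u$ and $b^Nd$ is written out, and the result contains $b^{\pm N}$ unless it is a power of $u$. Thus in either complex $\<u\>$ is the only point of $L$ that could lie on $V$. This is a contradiction.
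\end{proof}

\section{Partial bases and signs: the proof of Theorem \ref{thm1}}\label{s:AF}

In this section $\Phi$ is an automorphism of $\AF_n$. Two points are \emph{collinear} if some line contains both.

\subsection{Recognising partial bases}

\begin{proposition}\label{p:pairs}
Let $\<c\>$ and $\<u\>$ be points. Then $(c,u)$ is a partial basis if and only if there is a line $A$, containing $c$ but not $u$, all of whose points are collinear with $\<u\>$.
\end{proposition}

\begin{proof}
If $(c,u,x)$ is a partial basis, take $A=\<c,x\>$.

Conversely, write $A=\<c,x\>$ and use a basis of $F$ containing $c$ and $x$. Let $N>|u|$ and let $L$ be a line containing $x^Nc$ and $u$. Then $x\notin L$, since otherwise $L=A$. So the path labelled $x^N$ at the basepoint of $\G(L)$ is embedded, and one of its edges is missed by the loop labelled $u$. By Lemma \ref{l:edge}, $(x^Nc,u)$ is a basis of $L$, and hence a partial basis.

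Let $B$ be a line containing $c$ and $u$. Given a finite group $G$, take $N>|u|$ divisible by $|G|$. Every pair in $G\times G$ is the image of $(x^Nc,u)$ under some homomorphism $F\to G$, and every such homomorphism kills $x^N$. Therefore
$$\Hom(B,G)\to G\times G,\qquad \rho\mapsto(\rho(c),\rho(u))$$
is surjective. Both sets have $|G|^2$ elements, so it is injective.

If $\<c,u\>\ne B$, Hall's theorem gives a proper subgroup $B_1<B$ of finite index containing $c$ and $u$. Let $B$ act on $B/B_1\sqcup\{\infty\}$, fixing $\infty$. Conjugating by the transposition of $B_1$ and $\infty$ gives a different action, in which $c$ and $u$ act as before. This contradicts injectivity, so $\<c,u\>=B$.
\end{proof}

\begin{corollary}\label{c:pairs}
If $(x,y)$ is a partial basis, then any generators $x'$ of $\Phi\<x\>$ and $y'$ of $\Phi\<y\>$ form a basis of the line $\Phi\<x,y\>$.
\end{corollary}

\subsection{Signs}

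Keep this notation and let $z$ generate $\Phi\<x^{-1}y\>$. By the corollary, $\<x',z\>=\<y',z\>=\<x',y'\>$. Write $z=x'^iz_0x'^j$, where the reduced word $z_0$ begins and ends with $y'^{\pm1}$. Powers of $z_0$ do not cancel against powers of $x'$, so $y'\in\<x',z_0\>$ forces $z_0=y'^{\pm1}$. By symmetry, $x'^{\pm1}$ also occurs exactly once in $z$. So $\<z\>$ is one of the four distinct points $\<x'^{\pm1}y'^{\pm1}\>$, the \emph{sticks} of \cite{BB}.

Consequently there are unique generators $x_y$ of $\Phi\<x\>$ and $y_x$ of $\Phi\<y\>$ with
\begin{equation}\label{e:sign}
\Phi\<x^{-1}y\>=\<x_y^{-1}\,y_x\>.
\end{equation}
The notation is consistent, because \eqref{e:sign} is symmetric in $x$ and $y$.

\begin{lemma}\label{l:sign}
If $(x,y,z)$ is a partial basis, then $x_y=x_z$.
\end{lemma}

\begin{proof}
Put $a=x_y$, $b=y_x$ and $c=z_x$. The group $\<a,b,c\>$ properly contains the line $\<a,b\>$, so it is free on $a,b,c$. The lines $\<x^{-1}y,x^{-1}z\>$ and $\<y,z\>$ share the point $\<y^{-1}z\>$. If $x_z=a^{-1}$, then by Corollary \ref{c:pairs} their images are $\<a^{-1}b,\,ac\>$ and $\<b,c\>$. These have no common point, because no letter cancels in a reduced word in $a^{-1}b$ and $ac$.
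\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.}
Let $\mathcal B=(b_1,\dots,b_n)$ be a basis, and call the $b_i^{\pm1}$ its letters. For a letter $x$, put $\phi_{\mathcal B}(x)=x_y$, where $y\ne x^{\pm1}$ is any other letter. By Lemma \ref{l:sign} the choice of $y$ does not matter; to compare $y$ with $y^{-1}$, pass through a third basis element. Since $\Phi\<x^{-1}y\>\neq\Phi\<xy\>$, equation \eqref{e:sign} shows that $\phi_{\mathcal B}(x^{-1})\ne\phi_{\mathcal B}(x)$, so these elements are mutually inverse. Thus $\phi_{\mathcal B}$ extends to an endomorphism of $F$, and
\begin{equation}\label{e:agree}
\Phi\<w\>=\<\phi_{\mathcal B}(w)\>
\end{equation}
whenever $w$ is a letter or a product of letters $xy$ with $y\neq x^{\pm1}$.

We claim that $\phi_{\mathcal B}$ does not depend on $\mathcal B$. Swaps and inversions do not change it, so let $\mathcal B'=(b_1b_2,b_2,\dots,b_n)$. The two endomorphisms agree on $b_2,\dots,b_n$, since for these we may take $y$ among $b_2,\dots,b_n$. Put $a=\phi_{\mathcal B}(b_1)$ and $b=\phi_{\mathcal B}(b_2)$. Equation \eqref{e:agree} applies to both $b_1$ and $b_1b_2$ in both bases. It gives $\phi_{\mathcal B'}(b_1)=a^{\pm1}$ and $\<a^{\pm1}b\>=\<ab\>$, with the same sign. So the sign is positive, which proves the claim.

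We now have one endomorphism $\phi$ with $\Phi\<w\>=\<\phi(w)\>$ for all primitive $w$. As $\Phi$ permutes the points, $\phi$ is onto, and so it is an automorphism. A factor is generated by its points, so $\phi$ induces $\Phi$.

Finally, suppose that $\alpha\in\Aut(F)$ fixes every point. For a partial basis $(x,y)$ it sends each of $x$, $y$ and $xy$ to itself or its inverse. This forces $\alpha(x)=x$, so $\alpha$ is the identity. \qed

\section{Farey graphs and lifts: the proof of Theorem \ref{thm2}}\label{s:OF}

Now $\Phi$ is an automorphism of $\OF_n$. We write $[V]$ for the conjugacy class of a subgroup $V$, abbreviate $[\<w\>]$ to $[w]$, and set $\Phi[F]=[F]$.

\subsection{Recognising Farey edges}

By malnormality and Nielsen's description of $\Out(F_2)$, the points on a line $[L]$ correspond to the primitive vectors of $H_1(L)\cong\Z^2$, up to sign. Joining two points when they give a basis of $H_1(L)$ produces the \emph{Farey graph} of $L$. Its triangles are the triples $[x],[y],[xy]$, where $(x,y)$ is a basis of $L$. Its automorphism group is $\PGL(2,\Z)$, which acts simply transitively on ordered triangles.

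The next lemma is a small instance of intersecting free factor systems, cf.~\cite[\S2.6]{BFH}.

\begin{lemma}\label{l:farey}
Two distinct points of a line $[L]$ are adjacent in its Farey graph if and only if they lie on a second line.
\end{lemma}

\begin{proof}
If $L=\<x,y\>$ and $(x,y,z)$ is a partial basis, then $\<x,zyz^{-1}\>$ is a factor that meets $L$ non-trivially and differs from it. So it gives a second line through $[x]$ and $[y]$.

Conversely, suppose that the points lie on $[M]\ne[L]$. Use a basis of $F$ containing a basis of $M$. Both points are represented by closed paths in the subgraph of $\G(L)$ whose edges have labels in $M$. Each component of this subgraph has rank at most one, since $L$ is not conjugate into $M$. The two points are therefore represented by disjoint embedded circles, and these form a basis of $H_1(\G(L))$.
\end{proof}

Thus $\Phi$ maps the Farey graph of each line isomorphically onto that of its image.

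\subsection{Lifts}

\begin{definition}
Let $V$ be a factor and $\theta:V\to F$ a homomorphism. A primitive element $w\in V$ is \emph{good} if $\Phi[w]=[\theta(w)]$. If all primitive elements of $V$ are good, $\theta$ is a \emph{lift} of $\Phi$ on $V$.
\end{definition}

Goodness is unchanged by inversion and by conjugation in $V$.

\begin{lemma}\label{l:lifts}
\begin{enumerate}
\item A lift on $V$ maps $V$ isomorphically onto a representative of $\Phi[V]$.
\item $\Phi$ has a lift on every factor of rank two.
\item If $(x,y)$ is a partial basis in $V$ and $x,y,xy$ are good for $\theta:V\to F$, then so is every primitive element of $\<x,y\>$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image has rank at most that of $V$, and it contains a conjugate of every primitive element of a representative of $\Phi[V]$. Apply Lemma \ref{l:rose}.

(2) If $\Phi[L]=[L']$, the resulting isomorphism of Farey graphs is induced by an isomorphism $L\to L'$.

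(3) Let $L=\<x,y\>$ and let $\theta_0:L\to L'$ be a lift. The group $\theta(L)$ contains conjugates of $\theta_0(x)$, $\theta_0(y)$ and $\theta_0(x)\theta_0(y)$. By Lemma \ref{l:rose}, after conjugating $\theta$ we may assume that it maps $L$ isomorphically onto $L'$. The isomorphisms of Farey graphs induced by $\theta$ and $\theta_0$ agree on a triangle, so they are equal.
\end{proof}

Given an ordered basis $(b_1,\dots,b_m)$ and a set of indices $I$, write $b_I$ for the product of the $b_i$ with $i\in I$, in increasing order.

\begin{lemma}\label{l:frame}
Let $(b_1,\dots,b_m)$ be a basis of a factor $V$, with $m\ge2$. If $b_I$ is good for $\theta:V\to F$ whenever $I\neq\emptyset$, then $\theta$ is a lift.
\end{lemma}

\begin{proof}
Call such an ordered basis good. Cyclically permuting the basis only conjugates the products $b_I$, so it preserves goodness. So does inverting $b_1$: if $1\notin I\ne\emptyset$, then $b_1^{-1}b_I$ is good by Lemma \ref{l:lifts}(3) applied to $(b_1,b_I)$. Hence we may invert any entry.

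Next, let $w=b_I$ with $I\subseteq\{3,\dots,m\}$, possibly empty. Replacing $(b_1,b_2)$ by $(b_1b_2,b_2^{-1})$ gives the products $w$, $b_1b_2w$, $b_2^{-1}w$, $b_1w$. Replacing it by $(b_1^{-1},b_1b_2)$ gives $w$, $b_1^{-1}w$, $b_1b_2w$, $b_2w$. All of the non-empty ones are good by the previous paragraph, so both replacements preserve goodness.

Performing the first replacement, then the second, then the first again turns $(b_1,b_2)$ into $(b_2^{-1},b_1^{-1})$. With inversions and cyclic permutations, we therefore obtain all Nielsen moves. So every basis of $V$ is good.
\end{proof}

\subsection{Adding a generator}

In this subsection we fix a partial basis $(a_1,\dots,a_k,t)$ with $k\ge2$, and we assume that $\Phi$ fixes every point of $A=\<a_1,\dots,a_k\>$. For a primitive element $p\in A$, define
$$S(p)=\{s\in F\mid p\mapsto p,\ t\mapsto s\ \text{ is a lift on }\<p,t\>\}.$$

\begin{lemma}\label{l:orbit}
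$S(p)$ is a single orbit for the action of $\<p\>$ by conjugation.
\end{lemma}

\begin{proof}
A lift on $\<p,t\>$ sends $p$ to a conjugate of $p^{\pm1}$. It remains a lift if we conjugate it, or if we precompose it with the automorphism inverting $p$ and $t$, which acts trivially on the Farey graph. So $S(p)$ is non-empty and invariant under $\<p\>$.

Let $s,s'\in S(p)$. The factors $\<p,s\>$ and $\<p,s'\>$ are conjugate and share $p$, so they are equal. The automorphism $p\mapsto p$, $s\mapsto s'$ of this factor is trivial on its Farey graph and fixes $p$. It is therefore trivial on homology, hence inner, and the conjugating element centralises $p$.
\end{proof}

\begin{lemma}\label{l:meet}
If $(p,q)$ is a partial basis in $A$, then $S(p)\cap S(q)\ne\emptyset$.
\end{lemma}

\begin{proof}
Choose $s\in S(p)$ and write $\Phi[qt^{-1}]=[z]$. Use a basis of $F$ containing $p$ and $q$, and take $N>|s|+|z|$. The line $[\<qp^N,tp^N\>]$ contains the Farey triangle $[qp^N],[tp^N],[qt^{-1}]$, and by homology it does not contain $[p]$. So its image $[L]$ contains the Farey triangle $[qp^N],[sp^N],[z]$ and does not contain $[p]$.

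Let $X,Y,Z$ be closed paths in $\G(L)$ labelled $q\,p^N$, $s\,p^N$ and $z$; we do not cancel between $s$ and $p^N$. The two segments labelled $p^N$ are embedded, by \eqref{e:embedded}. Choose an edge $e$ on the $p^N$-segment of $X$ that is crossed neither by $Z$ nor by the $s$-segment of $Y$. Then $X$ crosses $e$ exactly once, and $Y$ crosses it at most once. In $H_1(\G(L))$ the classes of $X$ and $Y$ form a basis and $Z=\pm X\pm Y$. So $Y$ must cross $e$, and it does so within its $p^N$-segment, in the same direction as $X$.

Rotate $X$ and $Y$ so that both begin with $e$. Their labels become $p^iqp^{N-i}$ and $p^jsp^{N-j}$ for some $i,j$. The closed path $XY^{-1}$ is freely homotopic into $\G(L)\smallsetminus e$, so by Lemma \ref{l:edge} it is freely homotopic to a power of $Z$. Its homology class $X-Y$ is primitive, so the exponent is $\pm1$. Reading off its label, we get
$$\Phi[qt^{-1}]=[z]=[q\,s_1^{-1}],\qquad\text{where } s_1=p^{j-i}sp^{i-j}\in S(p).$$
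Thus $q$, $t^{-1}$ and $qt^{-1}$ are good for $q\mapsto q$, $t\mapsto s_1$. By Lemma \ref{l:lifts}(3), $s_1\in S(q)$.
\end{proof}

\begin{proposition}\label{p:extend}
$\Phi$ has a lift on $\<a_1,\dots,a_k,t\>$.
\end{proposition}

\begin{proof}
Fix $s\in S(a_1)\cap S(a_2)$. The point $[s]=\Phi[t]$ is not on $A$, so no non-trivial element of $A$ commutes with $s$.

Suppose that $s\in S(p)\cap S(q)$, and that $(p,r)$ and $(q,r)$ are partial bases in $A$. By Lemmas \ref{l:orbit} and \ref{l:meet}, $S(r)$ contains elements $p^isp^{-i}$ and $q^jsq^{-j}$, and these are conjugate by some $r^m$. Then $q^{-j}r^mp^i$ commutes with $s$, so
\begin{equation}\label{e:triangle}
r^m=q^jp^{-i}.
\end{equation}

\smallskip
\emph{Case 1: $k\ge3$.} When $(p,q,r)$ is a partial basis, \eqref{e:triangle} forces $i=0$, so $s\in S(r)$. This shows first that $s\in S(a_l)$ for every $l$. It then shows that $s\in S(a_I)$ for every non-empty $I\subseteq\{1,\dots,k\}$: pick $l\in I$ and take for $p,q$ two of the $a$'s other than $a_l$. Hence $\Phi[a_It]=[a_Is]$ for all $I$. By Lemma \ref{l:frame}, the homomorphism that fixes $A$ pointwise and sends $t$ to $s$ is a lift.

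\smallskip
\emph{Case 2: $k=2$.} We already know that $\Phi[t]=[s]$, $\Phi[a_1t]=[a_1s]$ and $\Phi[a_2t]=[a_2s]$. Take $(p,q,r)=(a_1,a_2,a_1a_2)$. Then \eqref{e:triangle} reads $(a_1a_2)^m=a_2^ja_1^{-i}$, so $i=0$ or $i=1$.

If $i=0$, then $\Phi[a_1a_2t]=[a_1a_2s]$ and we finish as in Case 1. If $i=1$, then
$$\Phi[a_1a_2t]=[a_1a_2\cdot a_1sa_1^{-1}]=[a_2a_1s]=[a_1^{-1}a_2^{-1}s^{-1}].$$
As $[xy]=[x^{-1}y^{-1}]$ for all $x$ and $y$, Lemma \ref{l:frame} now applies to the homomorphism $(a_1,a_2,t)\mapsto(a_1^{-1},a_2^{-1},s^{-1})$.
\end{proof}

\subsection{Completing the proof}

\noindent{\bf Proof of Theorem \ref{thm2}.}
Fix a basis $(a_1,\dots,a_n)$ and put $A_k=\<a_1,\dots,a_k\>$. By Lemma \ref{l:lifts}(2), $\Phi$ has a lift on $A_2$. Suppose that it has one on $A_k$, with $2\le k<n$. By Lemma \ref{l:lifts}(1) this lift extends to some $\alpha\in\Aut(F)$, and $\alpha^{-1}\Phi$ fixes every point of $A_k$. Proposition \ref{p:extend} gives a lift of $\alpha^{-1}\Phi$ on $A_{k+1}$, and composing it with $\alpha$ gives a lift of $\Phi$.

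By induction, $\Phi$ has a lift $\phi$ on $F$. Lemma \ref{l:lifts}(1), applied to $\phi$ and to its restrictions, shows that $\phi$ is an automorphism and that $\Phi[V]=[\phi(V)]$ for every factor $V$. This proves surjectivity.

For injectivity, suppose that $\alpha\in\Aut(F)$ acts trivially on $\OF_n$, and let $\iota$ be the automorphism inverting every $a_i$. We are free to compose $\alpha$ with inner automorphisms, so we may assume that it preserves $A_2$. It acts on $H_1(A_2)$ as $\pm1$, so we may further assume that one of $\alpha$ and $\alpha\iota$, call it $\beta$, is the identity on $A_2$.

Both $\alpha$ and $\iota$ fix every point of each line $\<a_i,a_j\>$, so $\beta$ does too. For $j\ge3$, apply Lemma \ref{l:orbit} with $\Phi={\rm id}$, $A=A_2$ and $t=a_j$. It shows that $\beta(a_j)$ is conjugate to $a_j$ both by a power of $a_1$ and by a power of $a_2$. Hence $\beta(a_j)=a_j$, and $\alpha$ is either the identity or $\iota$. It is not $\iota$, since $\iota[a_1a_2a_3]=[a_3a_2a_1]\ne[a_1a_2a_3]$. \qed

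\end{document}
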